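# Melting the Mott insulator of a Lieb-Liniger gas with an incommensurate lattice: Delocalization up to the hard-core limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A periodic lattice, however shallow, pins strongly repulsive one-dimensional bosons at unit filling. We prove that a second, incommensurate lattice can undo this pinning without any weakening of the first. For all sufficiently strong repulsion, the Mott gap of the continuum gas closes and reopens as the depth grows, and successive insulators have opposite polarization. If the second lattice has a long period, this happens any prescribed number of times in arbitrarily shallow potentials. In the hard-core limit, for Diophantine period ratios, we prove that the gas is superfluid at each closing and that no Bose glass intervenes. The results hold at zero temperature in the thermodynamic limit.

---

In one dimension, strongly repulsive bosons form a Mott insulator (MI) in an arbitrarily weak commensurate lattice [1,2], as observed with ultracold atoms [3,4]. A second, incommensurate lattice enriches this picture with fractional MIs and a Bose glass [5–7].

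Recently, Yao *et al.* [8] showed by experiment and quantum Monte Carlo calculations that incommensurability can also delocalize. They split a lattice of amplitude $V$ into two incommensurate lattices of amplitude $V/2$. In a window of moderate interactions, the periodic system was a MI while the quasiperiodic one was a superfluid (SF). This comparison halves the commensurate lattice, so it does not tell whether the second lattice can melt the insulator by itself. It also leaves open whether the effect survives at strong repulsion, and whether a thin Bose glass separates the phases.

The closest theoretical work concerns other systems. Gonçalves *et al.* [9] found a cascade of Mott phases of alternating polarization in the quasiperiodic fermionic Hubbard chain, using bosonization and numerics. They traced it to sign changes of a dressed umklapp amplitude, and the same mechanism operates below. Collapsed gaps are known for quasiperiodic Hill equations [10]. The persistence of quasiperiodic gaps has been proved for weakly interacting lattice fermions [11].

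In this work, we treat the continuum Hamiltonian of Ref. [8] rigorously. We show that the incommensurate lattice destroys the MI while the commensurate lattice alone, or a periodic lattice of the same total amplitude, remains insulating. The effect occurs at every sufficiently large repulsion. For hard-core bosons we also prove that the transition point is a SF.

***System and quantum phase diagram.***— We set $\hbar^2/2m=1$ and take the first lattice to have period $d_1=\pi$, so that its recoil energy is 1. The Hamiltonian is

$$H=\sum_j\left[-\partial_j^2+V(x_j)\right]+2c\sum_{i<j}\delta(x_i-x_j),\qquad V(x)=V_1\sin^2x+V_2\sin^2 rx, \tag{1}$$

with $r$ irrational. The density is $1/d_1$, so the Lieb-Liniger parameter is $\gamma=\pi c$. Reference [8] has $V_1=V_2$. We set the relative phase of the lattices to zero, since any other phase is approached by a translation.

The thermodynamic limit is taken along the continued-fraction convergents $p/q$ of $r$ with $q$ odd. We replace $r$ by $p/q$ and put $N=q$ atoms on a ring of length $L=\pi q$. Let $E_N$ be the ground-state energy, and $E_N(\varphi)$ its value with a boundary twist $0<|\varphi|<\pi$. We use

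$$\Delta=E_{N+1}+E_{N-1}-2E_N,\qquad z=\big\langle e^{2\pi i\sum_jx_j/L}\big\rangle,\qquad f_s=\lim_{L\to\infty}\frac{L^2[E_N(\varphi)-E_N]}{N\varphi^2}.$$

The gas is a MI if $\liminf\Delta>0$, and a SF if $f_s>0$. Reflection symmetry makes $z$ real, and its sign gives the polarization. The Resta-Sorella localization length [12] is infinite when $z=0$.

We consider two ways of raising $V_2$, each with reference depths $W_0<\dots<W_J$.

- **Path A (shallow lattices).** Fix $J\ge1$ and a ratio $V_1/V_2=\eta\in(0,2)$, which includes equal amplitudes. Take $r$ small enough. Here $W_j=w_jr$, where the $w_j>0$ depend only on $\eta$.
- **Path B (fixed first lattice).** Fix $r$ with $\lfloor1/r\rfloor$ odd, for instance $1/2<r<1$. Take $V_1>0$ small enough and keep it fixed. Here $J=1$, $W_0=0$, and $W_1$ depends only on $r$.

**Theorem.** *On either path, the depths $W_j$ can be chosen so that the following holds for some $\gamma_0<\infty$.*

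*(i) For $\gamma_0\le\gamma\le\infty$, the gas is a MI at each $V_2=W_j$, and $z\to\pm1$ with a sign that alternates with $j$. The periodic lattices of amplitudes $V_1$ and $V_1+V_2$ are MIs for all $V_2\in[W_0,W_J]$.*

*(ii) For $\gamma_0\le\gamma<\infty$, each interval $(W_{j-1},W_j)$ contains a depth at which $\liminf\Delta=0$. On every large ring, it contains a depth at which $z=0$ and both $\Delta$ and the excitation gap are at most $4\pi/L$.*

*(iii) Let $\gamma=\infty$, and suppose that $\mathrm{dist}(l/r,\mathbb Z)\ge\kappa l^{-\beta}$ for all integers $l\ge1$. Let $r$ (path A) or $V_1$ (path B) be small enough in terms of $\kappa,\beta$. Then at every $V_2\in[W_0,W_J]$ the gas is either a MI or a SF, and each interval $(W_{j-1},W_j)$ contains a SF point.*

The condition in (iii) is met on path A by $r=1/(l_0+\alpha)$, with $\alpha$ any fixed Diophantine number and $l_0$ a large integer. The depths on that path are proportional to $r$, so they can be arbitrarily small.

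We first show that the one-body gap inverts, and deduce (iii). We then control finite interactions uniformly in $L$, and deduce (i) and (ii).

***Inversion of the one-body gap.***— Let $h=-\partial^2+V$. Consider the energies at which the solutions of $h\psi=E\psi$ have rotation number 1, that is, $1/\pi$ states per unit length lie below $E$. These energies form an interval or a point, and we call the gap open or closed accordingly.

Inside an open gap the equation is uniformly hyperbolic [13]. It has solutions $\psi_\pm$ that decay at $\pm\infty$. Their directions $(\psi_\pm,\psi_\pm')$ are transverse and depend continuously on the lattice phases. This structure persists under small changes of $E,V_1,V_2,r$.

Define $\nu=1$ if $\psi_+(0)\psi_+'(0)>0$, and $\nu=0$ if this product is negative. It cannot vanish, since $\psi_+$ would then be even or odd and would decay on both sides. Hence **$\nu$ can change only if the gap closes.**

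**Lemma 1.** *On either path, the $W_j$ can be chosen so that the gap is open at each of them and $\nu$ alternates with $j$.*

*Proof.* Let $\chi=e^{ix}u(x)$ be a Bloch wave of a reference problem with rotation number 1. We normalize it by $u(-x)=\bar u(x)$ and $\langle|u|^2\rangle=1$, where brackets denote the spatial mean. Put $\omega=\mathrm{Im}(\bar\chi\chi')>0$. Writing $\psi=\mathrm{Re}(a\chi)$ and $\psi'=\mathrm{Re}(a\chi')$ gives

$$a'=\frac{iU(x)}{2\omega}\left(|u|^2a+\bar u^2e^{-2ix}\bar a\right), \tag{2}$$

where $U$ is the part of $E-V$ left out of the reference problem.

Suppose that the evolution over a fixed number of periods $d_2=\pi/r$ maps the quadrant $0\le\arg a\le\pi/2$ into its interior. Suppose that it does so without winding, and for every phase of the first lattice. The transfer matrices then have positive entries, so $E$ lies in an open gap with rotation number 1. Solutions starting in the quadrant do not decay. Since $\psi\psi'=-\omega\,\mathrm{Re}\,a\,\mathrm{Im}\,a$ at $x=0$, we get $\nu=1$. The quadrant $-\pi/2\le\arg a\le0$ likewise gives $\nu=0$.

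*Path B.* The reference problem is the second lattice, and $U=e+\frac12V_1\cos2x$, with $e$ the energy detuning. Let $V_1\to0$ with $e=O(V_1)$. By the averaging theorem, over lengths of order $1/V_1$ the evolution converges, uniformly in the phase, to that of

$$a'=\frac{i}{2\omega}\Big(ea+\frac{V_1F}{4}\bar a\Big),\qquad F(V_2)=\langle u^2\rangle\in\mathbb R. \tag{3}$$

All other terms average to zero because $r$ is irrational. At $e=0$ the criterion gives $\nu=1$ for $F>0$ and $\nu=0$ for $F<0$.

Clearly $F(0)=1$. The wave $\chi$ belongs to band $\lfloor1/r\rfloor$, counted from zero. As $V_2\to\infty$, its restriction to the central cell concentrates at $x=0$. It approaches the oscillator eigenfunction of that index, times a phase [14]. For an odd index, $\chi(-x)=\bar\chi(x)$ forces this phase to be $\pm i$. Hence $F\to-1$, and we choose $W_1$ with $F(W_1)<0$.

*Path A.* Take $\chi=e^{ix}$ and $U=e+\frac12V_1\cos2x+\frac12V_2\cos2rx$. Put

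$$s=2rx,\qquad A=\frac{V_2}{8r},\qquad M=\frac{V_1}{16r}=\frac{\eta A}{2},\qquad \epsilon=\frac e{4r}.$$

Up to terms oscillating as $e^{\pm is/r}$ and $e^{-2is/r}$, Eq. (2) becomes

$$\frac{da}{ds}=i(\epsilon+A\cos s)\,a+iM\bar a. \tag{4}$$

For bounded $A$ and $\epsilon$, an integration by parts shows that the omitted terms change the one-period transfer matrix by $O(r)$. This holds uniformly for phases of the first lattice in a fixed complex strip.

Set $\epsilon=0$. The vector $\xi=(\mathrm{Re}\,a,\mathrm{Im}\,a)$ obeys $\xi'=G(s)\xi$, where

$$G(s)=\begin{pmatrix}0&M-A\cos s\\ M+A\cos s&0\end{pmatrix}.$$

Let $T$ be the evolution from $0$ to $\pi/2$. Since $G(\pi-s)=G(s)^{\mathsf T}$, the evolution from $0$ to $\pi$ is $S=T^{\mathsf T}T$. It has no winding, because truncating $T$ deforms $S$ to the identity through positive-definite matrices. Since $G(s+\pi)=\sigma_xG(s)\sigma_x$, the full period gives $\sigma_xS\sigma_xS$. For small $r$ the criterion therefore yields $\nu=1$ if $S_{12}>0$ and $\nu=0$ if $S_{12}<0$.

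It remains to show that $S_{12}$ takes both signs at arbitrarily large $A$. Let $\mathbf e_\pm=(1,\pm1)/\sqrt2$. We have

$$2S_{12}=|T\mathbf e_+|^2-|T\mathbf e_-|^2,\qquad |T\mathbf e_+|\,|T\mathbf e_-|\ge\det T=1.$$

So it suffices to find large $A$ for which $T$ contracts $\mathbf e_+$, and others for which it contracts $\mathbf e_-$.

Take the solution with $\xi(\pi/2)=\mathbf e_-$, and let $\cos s_0=\eta/2$. On $[s_0,\pi/2]$ we have $(\xi_1\xi_2)'\ge2\sqrt{M^2-A^2\cos^2s}\,|\xi_1\xi_2|$. Thus $\xi$ stays in its quadrant there, and

$$|\xi(s)|^2\ge\exp\Big(2A\int_s^{\pi/2}\sqrt{\eta^2/4-\cos^2t}\;dt\Big). \tag{5}$$

On $[0,s_0]$ its angle increases at a rate of at least $A(\cos s-\eta/2)$. The angle of $\xi(0)$ therefore tends continuously to $-\infty$ as $A$ grows. It follows that $\xi(0)$ is parallel to each of $\mathbf e_\pm$ for arbitrarily large $A$.

The quantity $(A\cos s+M)\xi_1^2+(A\cos s-M)\xi_2^2$ has derivative $-A\sin s\,|\xi|^2$ and vanishes at $\pi/2$. At the values of $A$ just found, this gives

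$$|\xi(0)|^2=\int_0^{\pi/2}\sin s\,|\xi(s)|^2ds.$$

By Eq. (5), the right side exceeds 1 for large $A$. Hence $T$ contracts $\xi(0)$, as required. ∎

Equation (4) is equivalent to that of a driven Josephson junction, whose locking regions are known to pinch off near Bessel zeros [15]. Here $\vartheta=\arg a$ obeys $\vartheta'=A\cos s+M\cos2\vartheta$. Starting from $\vartheta(0)=0$, we find $\vartheta(\pi)=\pi MJ_0(2A)+O(M^2)$. For small $\eta$ and $r$, the first two inversions thus occur near $V_2=9.6\,r$ and $22.1\,r$.

***Superfluidity at the transition.***— We now prove (iii). At $\gamma=\infty$ the energies are those of free fermions [16], with the same twist since $N$ is odd. Where the gap is open, the gas is a MI by the Proposition below. By Lemma 1, the gap closes in each interval $(W_{j-1},W_j)$. We must show that a closed gap, at energy $E_*$, implies $f_s>0$.

Let $\mathcal A(\sigma)\in SL(2,\mathbb R)$ be the transfer matrix of Eq. (2) over one period $d_2$ at energy $E_*$. Here $\sigma=2x$ is the initial phase of the first lattice, and each period shifts it by $2\pi/r$. The rotation number of $\mathcal A$ is zero. Since $|e|\le(V_1+V_2)/2$ on path A and $|e|\le V_1/2$ on path B, $\mathcal A$ differs from a bounded constant matrix by $O(r)$ and $O(V_1)$, respectively.

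We use Eliasson's theorem [17], in the form of Theorem 1.3 of Ref. [18]. Let $1/r$ be Diophantine, and let $\mathcal A$ have zero rotation number. Let $\mathcal A$ be close to a constant in a sufficiently high $C^k$ norm, the required closeness depending only on $\kappa,\beta$ and the norm of the constant. Then

$$\mathcal A(\sigma)=B(\sigma+2\pi/r)\,\mathcal A_0\,B(\sigma)^{-1},$$

with $\mathcal A_0$ constant and $B$ a $4\pi$-periodic $C^1$ map into $SL(2,\mathbb R)$.

Multiplying $B$ by a rotation if necessary, we may assume that it has no winding and that $\mathcal A_0$ has positive eigenvalues. In fact $\mathcal A_0=1$ (compare Ref. [19]). Otherwise $\mathcal A_0$ would fix one direction and move another, say forward. Lowering $E$ slightly retards all directions. The first would then move backward while the second still moves forward. The rotation number would stay zero on an interval of energies, contrary to the gap being closed.

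The matrix $B(\sigma)^{-1}B(\sigma+2\pi)$ is now invariant under an irrational shift, hence constant. Its square is 1 and $B$ has no winding, so $B$ is $2\pi$-periodic.

Consider the ring at energy $E_*+t/L$. Replacing $r$ by $p/q$ changes each of the $p$ steps by $O(q^{-2})$. In the frame $B$, each step is therefore $1+(t/L)\mathcal X(\sigma)+O(q^{-2})$, with $\mathcal X$ traceless. Raising the energy advances every direction strictly. The same is then true of the mean of $\mathcal X$ over $\sigma$, which thus has a positive determinant.

Define $v>0$ by $v^{-2}=\det(\langle\mathcal X\rangle/d_2)$. The phases $\sigma$ equidistribute, and $e^{iL}=-1$. The trace $D(E)$ of the transfer matrix around the ring therefore satisfies

$$D(E_*+t/L)\to-2\cos(t/v), \tag{6}$$

locally uniformly for complex $t$. Solutions at $E_*$ gain a phase $q\pi+o(1)$ around the ring. So for fixed $|\varphi|<\pi$, exactly $q$ levels lie below $E_*$.

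The levels are the zeros of $D(E)-2\cos\varphi$. A contour integral around the half-plane $\mathrm{Re}\,E<E_*$ gives

$$E_N(\varphi)-E_N=\frac1{2\pi L}\int_{-\infty}^{\infty}\ln\left|\frac{D(E_*+it/L)-2}{D(E_*+it/L)-2\cos\varphi}\right|dt. \tag{7}$$

To bound the tails, write $D=2\cos kL$ and take the expectation of $h$ in the Bloch wave of complex momentum $k$. Its real and imaginary parts give $|\mathrm{Im}\,E|\le2|\mathrm{Im}\,k|\sqrt{E_*+(\mathrm{Im}\,k)^2}$. The integrand is thus $O(e^{-c_1|t|^{1/2}})$ at large $|t|$, with $c_1>0$ independent of $L$. By Eq. (6) and dominated convergence,

$$L[E_N(\varphi)-E_N]\to\frac1{2\pi}\int_{-\infty}^\infty\ln\frac{\cosh(t/v)+1}{\cosh(t/v)+\cos\varphi}\,dt=\frac{v\varphi^2}{2\pi}.$$

Hence $f_s=v/2>0$, which proves (iii).

***Correlation inequalities.***— We turn to $1\le c<\infty$. In this section the system is a ring or a hard-wall box, and $V$ may be supplemented by barriers $\lambda_y\delta(x-y)$ with $\lambda_y\ge0$. The ground state $\Omega_N$ is unique and positive, with density $\rho_N$.

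Given a chemical potential $\mu$, let $\mathcal K$ be $H-\mu\hat N$ minus its lowest eigenvalue. Define the *margin*

$$m=\min\{E_{N+1}-E_N-\mu,\;\mu-E_N+E_{N-1}\}\le\Delta/2.$$

For $m>0$, define the susceptibility

$$\mathcal G(g,\tilde g)=\big\langle\hat\psi(g)\mathcal K^{-1}\hat\psi^\dagger(\tilde g)+\hat\psi^\dagger(\tilde g)\mathcal K^{-1}\hat\psi(g)\big\rangle,$$

where $\hat\psi(g)=\int g\hat\psi$ and $g,\tilde g\ge0$. A point used as an argument stands for a delta function. The kernel of $\mathcal G$ is symmetric and non-negative.

**Lemma 2.**

*(a) $E_N$ is convex in $N$, and the excitation gap at fixed $N$ is at least $\Delta$.*

*(b) The amplitude $f(x)=\langle\Omega_N|\hat\psi(x)|\Omega_{N+1}\rangle$ obeys $|\rho_{N+1}-\rho_N|\le f^2$. If $m>0$, then $1/m\le\sup_x\mathcal G(x,1)$.*

*(c) If $m>0$, then $|\partial\mathcal G(g,\tilde g)/\partial\lambda_y|\le\mathcal G(g,y)\,\mathcal G(y,\tilde g)$.*

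*Proof.* We adapt the duplicated variables of classical spin systems [20]; see Ref. [21] for related quantum inequalities. Take two independent copies of the gas, with fields $\hat\psi,\hat\psi'=(\hat a\pm i\hat b)/\sqrt2$. The one-body terms are diagonal in $\hat a,\hat b$, and the interaction becomes

$$\frac c2\int\big(\hat a^{\dagger2}\hat a^2+\hat b^{\dagger2}\hat b^2+4\hat a^\dagger\hat b^\dagger\hat a\hat b-\hat a^{\dagger2}\hat b^2-\hat b^{\dagger2}\hat a^2\big).$$

The terms that change species are negative. Taking the modulus of a wave function in the $(a,b)$ basis therefore cannot raise its energy. So imaginary-time evolution preserves the cone $\mathcal C$ of non-negative wave functions. Exchange of the two copies acts as $(-1)^{N_b}$.

(a) The vector $\Xi_N=[\hat a^\dagger(1)^2+\hat b^\dagger(1)^2]^N|0\rangle$ has $N$ atoms in each copy. Evolving it shows that $\Omega_N\otimes\Omega_N\in\mathcal C$.

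Moreover, $\Xi_N$ is strictly positive in the sector with $2N$ atoms and even $N_b$. A lowest state of this sector can be chosen in $\mathcal C$. It overlaps $\Xi_N$, so its energy is $2E_N$. The sector contains the symmetrized state $\Omega_{N+1}\otimes\Omega_{N-1}$, which proves convexity.

For odd $N_b$, use $\hat a^\dagger(1)\hat b^\dagger(1)\Xi_{N-1}$, which has $N\pm1$ atoms in the two copies. All energies in this sector are then at least $E_{N+1}+E_{N-1}$. It contains the antisymmetrized product of $\Omega_N$ and the first excited state, which proves the gap bound.

(b) Evolving $\hat\psi^\dagger(1)\Xi_N$ gives $\Omega_{N+1}\otimes\Omega_N=\Phi_e-i\Phi_o$, where $\Phi_e,\Phi_o\in\mathcal C$ have even and odd $N_b$. At a point $x$, put

$$X=\langle\Phi_e|\hat a^\dagger\hat b|\Phi_o\rangle\ge0,\qquad Y=\langle\Phi_e|\hat b^\dagger\hat a|\Phi_o\rangle\ge0.$$

The identity $\hat\rho-\hat\rho'=i(\hat a^\dagger\hat b-\hat b^\dagger\hat a)$ gives $\rho_{N+1}-\rho_N=2(X-Y)$. The matrix element of $\hat\psi^\dagger\hat\psi'-\hat\psi'^\dagger\hat\psi=-i(\hat a^\dagger\hat b+\hat b^\dagger\hat a)$ between $\Phi_e-i\Phi_o$ and $\Phi_e+i\Phi_o$ gives $f^2=2(X+Y)$. This proves the first claim.

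Integrating it gives $Z=\int f^2\ge1$. Keeping one intermediate state in $\mathcal G$ and using the Schur test, we obtain

$$\frac{Z^2}{E_{N+1}-E_N-\mu}\le\mathcal G(f,f)\le Z\sup_x\mathcal G(x,1).$$

The hole side is identical.

(c) Let $\Gamma=\langle\mathrm T\hat\psi_1\hat\psi_2^\dagger\hat\psi_3\hat\psi_4^\dagger\rangle$ and $\Gamma_{ij}=\langle\mathrm T\hat\psi_i\hat\psi_j^\dagger\rangle$, with imaginary-time ordering. The correlators $\langle\mathrm T\hat a_1\hat b_2^\dagger\hat a_3\hat b_4^\dagger\rangle$ and $\langle\mathrm T\hat a_1\hat b_2^\dagger\hat b_3\hat a_4^\dagger\rangle$ are non-negative, since every factor preserves $\mathcal C$. Expanding them in $\hat\psi,\hat\psi'$ gives

$$|\Gamma-\Gamma_{12}\Gamma_{34}|\le\Gamma_{14}\Gamma_{32}.$$

Place points 3 and 4 at $(y,\tau')$, smear points 1 and 2 with $g,\tilde g$, and integrate over $\tau'$ and $\tau_1-\tau_2$. By first-order perturbation theory, $\Gamma-\Gamma_{12}\Gamma_{34}$ integrates to $-\partial\mathcal G/\partial\lambda_y$. ∎

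We also need local estimates. Let $I_x$ be the indicator function of $[x-1,x+1]$. Below, $C$ depends only on an upper bound for $\mu$, and $C_\delta$ also on $\delta$. Neither depends on $c$, on the size, or on the barriers.

**Lemma 3.**

*(a) The number of atoms in an interval of length $\ell\ge1$ is at most $C\ell+\mathcal K$, as an operator.*

*(b) If $m>0$ and $y$ is at distance at least 1 from any wall, then $(4+\lambda_y)\,\mathcal G(y,g)\le C\,\mathcal G(I_y,g)+\int I_yg$.*

*(c) If $m\ge\delta$, then $\mathcal G(I_x,I_y)\le C_\delta(1+|x-y|)^{-1/2}$.*

*Proof.* (a) Lower $V$ by 1 on the interval, and let $\Omega$ be a grand-canonical ground state of the new problem. It suffices to show that $\Omega$ has at most $C$ atoms on average in any unit interval.

Let $w=1/\cosh(x-x_0)$, periodized on a ring. Test the Schrödinger equation against $\sum_jw(x_j)\Omega$, and use $E_N-E_{N-1}\le\mu$. The kinetic plus interaction energy, weighted by $w$, is then at most $(\mu+1)\int w\rho+\frac12\int w''\rho\le C\int w\rho$.

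For a lower bound we use local exclusion [22]. Splitting the Hamiltonian into pairs shows that $n\ge2$ atoms in a Neumann cell have energy at least $ne_2/2$, where $e_2$ is the two-atom energy. For $c\ge1$, $e_2$ diverges as the cell shrinks. With small enough cells, the weighted energy is therefore at least $2C\int w\rho-C'$. Hence $\int w\rho$ is bounded.

(b) We have $[\hat\psi,H]=h\hat\psi+2c\,\hat\psi^\dagger\hat\psi^2$, where $h$ includes the barriers. The last term has non-negative matrix elements between non-negative vectors. Thus $(h-\mu)\mathcal G(\cdot,g)\le g$ in the weak sense. Test this against $(1-|x-y|)_+^2$.

(c) The bound at short distance follows from (a), so let $\ell=|x-y|$ be large. Take $\theta$ equal to 1 on the support of $I_x$, decreasing linearly to 0 at distance $\ell-1$ from $x$. Let $Q=\sum_j\theta(x_j)$ minus its ground-state mean. The double-commutator identity and (a) give

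$$\langle Q\Phi|\mathcal K|Q\Phi\rangle\le\mathrm{Re}\langle Q^2\Phi|\mathcal K\Phi\rangle+\frac C\ell\langle\Phi|1+\mathcal K|\Phi\rangle. \tag{8}$$

Take $\Phi=\Omega_N$ and use Lemma 2(a). This gives $\langle Q\Omega_N|1+\mathcal K|Q\Omega_N\rangle\le C_\delta/\ell$. Let $\hat\psi^\#$ denote $\hat\psi^\dagger$ or $\hat\psi$. By (a), the vectors

$$Q\hat\psi^\#(I_y)\Omega_N=\hat\psi^\#(I_y)Q\Omega_N,\qquad(Q\mp1)\hat\psi^\#(I_x)\Omega_N=\hat\psi^\#(I_x)Q\Omega_N$$

have norms at most $C_\delta\ell^{-1/2}$.

Now take $\Phi=\mathcal K^{-1}\hat\psi^\#(I_y)\Omega_N$ in Eq. (8). Since $\mathcal K\ge\delta$ in this sector, $\|Q\Phi\|\le C_\delta\ell^{-1/2}$. Inserting $\pm1=Q-(Q\mp1)$ in $\langle\hat\psi^\#(I_x)\Omega_N|\Phi\rangle$ bounds both terms of $\mathcal G$. ∎

***Stability of the Mott gap.***— These inequalities reduce the problem to boxes of bounded size.

**Proposition.** *If the one-body gap is open, there are $c_0,\delta>0$ such that $\Delta\ge\delta$ for all $c\in[c_0,\infty]$ and all large rings. The constants are uniform on compact sets of $(V_1,V_2)$ with an open gap.*

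*Proof.* Fix $\mu$ inside the gap. We cut the ring with barriers and then remove them continuously. On a given ring, energies are continuous for $\lambda_y\in[0,\infty]$ by monotone convergence of forms. So is $\mathcal G$ while $m>0$, since the ground state is then nondegenerate.

*Step 1: choice of cuts.* Write $(\psi,\psi')\propto(\sin\Theta,\cos\Theta)$. The angle of $\psi_-$ is $x$ plus a continuous function of the two lattice phases. Thus $\psi_-$ has exactly $q$ zeros on the ring, with bounded spacing.

Place the cuts a small distance $\varsigma$ to the right of some of these zeros, with spacings between large constants $\ell_0$ and $\ell_1$. At a cut, $\psi_-$ has angle close to $\varsigma$ modulo $\pi$. For small $\varsigma$, the arc $[0,3\varsigma]$ stays away from the direction of $\psi_+$.

By hyperbolicity, the evolution to the next cut maps this arc into $(0,3\varsigma)$, following $\psi_-$. This holds for $|E-\mu|\le2\delta_0$, with some $\delta_0>0$. A barrier adds $\lambda_y$ to $\cot\Theta$, so it also preserves $(0,3\varsigma)$.

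Hence no box between two cuts has a level within $2\delta_0$ of $\mu$, whatever barriers lie at its interior cuts. Its number of levels below $\mu$ equals the number of zeros of $\psi_-$ in it. At $c=\infty$, every such box therefore has margin at least $2\delta_0$, and the atom numbers add up to $q$.

*Step 2: bounded boxes.* Let $\Omega$ be the ground state of $n$ atoms at coupling $c$. Use the hard-core trial state $\mathcal F\Omega$, where

$$\mathcal F=\prod_{i<j}\min\Big\{1,\frac{\ln(1+c|x_i-x_j|)}{\ln(1+\sqrt c)}\Big\}.$$

Its excess energy is $\int|\nabla\mathcal F|^2\Omega^2/\|\mathcal F\Omega\|^2$. Apply the Hardy inequality

$$\int_0^\infty\frac{\phi(s)^2}{(s+1/c)^2}\,ds\le4\int_0^\infty\phi'^2ds+2c\,\phi(0)^2$$

to each relative coordinate. It gives $\|\mathcal F\Omega\|^2=1-O(1/c)$ and $0\le E_n(\infty)-E_n(c)=O(\ln^{-2}c)$. These bounds are uniform in the barriers for bounded $n$ and box length. So for $c$ large, all boxes up to any given length have margin at least $\delta_0$.

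*Step 3: exponential decay.* Consider a family of rings or boxes that is closed under raising the barriers at the cuts, and whose members all have $m\ge\delta$. Combine Lemmas 2(c) and 3(b), and integrate $(4+\lambda_y)^{-2}$. Raising the barrier at $y$ to infinity then changes $\mathcal G(g,\tilde g)$ by at most

$$C\sup\Big[\mathcal G(g,I_y)+\int I_yg\Big]\Big[\mathcal G(I_y,\tilde g)+\int I_y\tilde g\Big], \tag{9}$$

where the supremum runs over the family.

Let $\Sigma(\ell)$ be the supremum of $\mathcal G(I_x,I_{x'})$ over the family and over $|x-x'|\ge\ell$. Isolate $x$ with an infinite barrier on each side, at distances between $R$ and $R+\ell_1$, unless a wall comes first. Number conservation then makes $\mathcal G(I_x,I_{x'})$ vanish for $x'$ outside. For $R\ge3$ and $\ell\ge R+\ell_1+3$, Eq. (9) gives an inequality of Simon-Lieb type [23],

$$\Sigma(\ell)\le C\,\Sigma(R)\,\Sigma(\ell-R-\ell_1).$$

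By Lemma 3(c), $C\Sigma(R)\le1/2$ for $R$ large in terms of $\delta$. So $\Sigma$ decays exponentially, and $\mathcal G(I_x,1)\le\mathcal B(\delta)$. The constant $\mathcal B(\delta)$ is independent of $c$ and of the size.

*Step 4: removal of the barriers.* Suppose that all rings whose barriers are at least $\lambda$ have $m\ge\delta$. Isolating $x$ as above changes $\mathcal G(I_x,1)$ by at most $C\Sigma(R)[\mathcal B(\delta)+2]$. We choose $R$, depending on $\delta$, to make this at most 1.

By Step 2, for $c\ge c_0(R)$ the isolated box has margin at least $\delta_0$ for all interior barriers. Step 3 applied to this box gives $\mathcal G(I_x,1)\le\mathcal B(\delta_0)+1$ on the ring. Lemmas 3(b) and 2(b) then yield $m\ge\delta_1$, where $\delta_1>0$ *does not depend on $\delta$*.

Choose $\delta=\frac12\min\{\delta_0,\delta_1\}$. We have shown that if the smallest margin in the family is at least $\delta$, it is at least $2\delta$. This margin is continuous in $\lambda$. At $\lambda=\infty$ it is at least $\delta_0$, by Step 2. It therefore remains at least $2\delta$ down to $\lambda=0$.

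The case $c=\infty$ follows by a limit on each ring. All constants are locally uniform in the potential, which gives the last statement. ∎

***Closing of the Mott gap.***— We now use the twist argument of Lieb, Schultz and Mattis, as applied to index changes by Tasaki [24]. Multiplying $\Omega_N$ by $e^{2\pi i\sum_jx_j/L}$ raises its energy by $4\pi^2N/L^2=4\pi/L$. Let $\Delta_{\rm ex}$ be the excitation gap. With Lemma 2(a),

$$(1-z^2)\,\Delta\le(1-z^2)\,\Delta_{\rm ex}\le4\pi/L. \tag{10}$$

At $V_2=W_j$, the Proposition therefore gives $|z|\to1$, uniformly for $c\in[c_0,\infty]$. Since $z$ is continuous in $c$, its sign can be computed at $c=\infty$.

Let $P_\varphi$ project onto the $q$ lowest levels of $(-i\partial+\varphi/L)^2+V$ on the ring. The gap gives $\|P_\varphi-P_\pi\|=O(1/L)$ for $0\le\varphi\le\pi$. Let $\mathcal R$ be the reflection and $\mathcal J=\mathcal Re^{2\pi ix/L}$. Both are self-adjoint involutions, and they commute with $P_0$ and $P_\pi$, respectively. On the range of $P_0$,

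$$z=\det(P_0e^{2\pi ix/L}P_0)=\det(P_0\mathcal RP_0)\,\det(P_0\mathcal JP_0).$$

The Hermitian matrix $P_\varphi\mathcal JP_\varphi$ stays invertible on the range of $P_\varphi$. The sign of its determinant can thus be evaluated at $\varphi=\pi$, where $\mathcal J$ is the reflection of antiperiodic functions.

Let $n_{XY}$ count the levels below $\mu$ on $[0,L/2]$, with Dirichlet (D) or Neumann (N) conditions at $0$ and $L/2$. Odd periodic states are of type DD, and odd antiperiodic states are of type DN. Hence $\mathrm{sgn}\,z=(-1)^{n_{DD}+n_{DN}}$. Counting all periodic and antiperiodic levels gives $n_{NN}+n_{DD}=n_{ND}+n_{DN}=q$.

Now impose $\psi'(0)=\lambda\psi(0)$ and raise $\lambda$ from 0 to $\infty$. One level crosses $\mu$ if the solution obeying the condition at $L/2$ has $\psi'(0)/\psi(0)>0$, and none crosses otherwise. At $L/2$ the directions of $\psi_\pm$ are transverse mirror images, so they stay away from both D and N. For large $L$, that solution therefore aligns with $\psi_+$ at the origin.

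It follows that $n_{NY}-n_{DY}=\nu$ for both choices of $Y$. So $n_{DD}+n_{DN}=q-\nu$, and

$$\mathrm{sgn}\,z=(-1)^{q-\nu}.$$

Lemma 1 and the Proposition now prove (i). For the periodic lattices, we use that the first gap of the Mathieu equation is open at every nonzero amplitude.

On each large ring, $z$ must therefore vanish at some depth in $(W_{j-1},W_j)$. There Eq. (10) gives $\Delta\le\Delta_{\rm ex}\le4\pi/L$. To obtain a depth independent of $L$, we show that $\Delta^2$ is Lipschitz in $V_2$, uniformly in $L$.

Let $f$ be the amplitude of Lemma 2(b), for an added or a removed atom, and let $Z=\int f^2$. Put $\mu$ at midgap. The double commutator of $\mathcal K$ with $\hat\psi(f)$ and $\hat\psi^\dagger(f)$ gives, as in Ref. [25],

$$\tfrac12\Delta Z^2\le\langle f,(h-\mu)f\rangle+4c\int f^2\rho_N.$$

By convexity, the addition energies are at most $(E_{2N}-E_N)/N$, which is bounded. The equation of motion used in Lemma 3(b) then gives $\langle f,hf\rangle\le CZ$. Lemma 3(a) gives $\int f^2\rho_N\le C\|f\|_{H^1}^2\le CZ$. Hence $Z\le Cc/\Delta$.

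The Hellmann-Feynman theorem and Lemma 2(b) now yield $|d\Delta^2/dV_2|\le Cc$. At any accumulation point of the zeros of $z$, we thus have $\liminf\Delta=0$. This proves (ii) and completes the proof of the Theorem. ∎

***Discussion.***— We have proved that an incommensurate lattice can destroy the MI of a Lieb-Liniger gas without any reduction of the commensurate lattice. The effect occurs for all large $\gamma$, where both periodic reference systems are insulating. For hard-core bosons the transitions are direct and the critical points are superfluid. By the uniformity in the Proposition, the closings at finite $\gamma$ can accumulate only on the hard-core closings as $\gamma\to\infty$.

Equation (3) shows when to expect the effect. For weak $V_1$, the hard-core gap is $V_1|F|/2$ to leading order. Since $|F|\le1$, the second lattice never increases it at this order. For $r>1$, however, $u$ is a lowest-band function with positive Fourier coefficients, so $F>0$ and no inversion occurs. This is the configuration of Ref. [8], where $r\simeq1.24$. Making the density commensurate with the 859 nm lattice, instead of the 1064 nm one, gives $r\simeq0.81$. The same lasers would then realize path B.

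Our results have two limits. First, we give no numerical value for $\gamma_0$, and the proof does not reach the transition near $\gamma\approx2$ studied in Ref. [8]. Second, at finite $\gamma$ we prove gap closing and an infinite Resta-Sorella length, but not $f_s>0$. A narrow Bose glass is therefore excluded only at $\gamma=\infty$. A bosonization argument like that of Ref. [9] suggests Luttinger-liquid lines at finite $\gamma$. For small $\eta$ and $r$, they would lie at the zeros of $J_0(K^2V_2/4r)$, with $K$ the Luttinger parameter. Proving this remains open.
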